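\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zj}{{\cal Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{A short proof of the uniqueness of weak Rohlin automorphisms of the Jiang-Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sato's theorem that the automorphisms of the Jiang-Su algebra with the weak Rohlin property form a single outer conjugacy class. The proof uses no UHF algebras, Rokhlin dimension, determinants or $K$-theory. Its main step is an ultrametric inequality for tracially trivial cocycles, obtained from one rotation. Sato's theorem on $\Zj$-absorption of crossed products is proved as well.
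\end{abstract}

\section{Introduction}

The Jiang-Su algebra $\Zj$ \cite{JS} is the basic regularizing tensor factor in the classification of nuclear $C^*$-algebras. Its automorphisms resist the classical methods because $\Zj$ has no non-trivial projections. Connes \cite{Con}, for the injective ${\rm II}_1$ factor, and Kishimoto \cite{Kis}, for UHF algebras, used Rohlin towers of projections to show that central cocycles are coboundaries. This property is called stability, and it leads to outer conjugacy through the intertwining argument of Evans and Kishimoto \cite{EK}.

Sato \cite{Sat} replaced the projections by positive elements and obtained the two theorems below. Our purpose is to give a simpler proof of the deeper one, Theorem \ref{Thm2}. We write $A^\infty=\ell^\infty(\N,A)/c_0(A)$ and $A_\infty=A^\infty\cap A'$, and an automorphism of $A$ keeps its name when it acts on these algebras.

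\begin{definition}[\cite{Sat}]
Let $A$ be a unital $\Zj$-absorbing $C^*$-algebra with a unique tracial state $\tau$. An automorphism $\alpha$ of $A$ has the {\it weak Rohlin property} if for each $k\in\N$ there is a positive contraction $f=(f_n)_n\in A_\infty$ with
\[ \alpha^j(f)f=0\quad (0<j<k),\qquad \lim_{n\to\infty}\tau\Big(1-\sum_{j=0}^{k-1}\alpha^j(f_n)\Big)=0. \]
Such an $f$ will be called a {\it tower of height $k$}.
\end{definition}

\begin{theorem}\label{Thm1}
Let $A$ be a unital separable $\Zj$-absorbing $C^*$-algebra with a unique tracial state and property (SI) (Definition \ref{SI}). If $\alpha\in\Aut(A)$ has the weak Rohlin property, then $A\times_\alpha\Z$ is $\Zj$-absorbing.
\end{theorem}

\begin{theorem}\label{Thm2}
If $\alpha,\beta\in\Aut(\Zj)$ both have the weak Rohlin property, then $\alpha=\Ad u\circ\delta\circ\beta\circ\delta^{-1}$ for some unitary $u\in\Zj$ and some $\delta\in\Aut(\Zj)$.
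\end{theorem}

We know of three earlier routes to Theorem \ref{Thm2}. Sato applies Kishimoto's Rohlin theorem after tensoring with two UHF algebras. He joins the two solutions by means of the de la Harpe-Skandalis determinant and a two-dimensional Lipschitz homotopy lemma from \cite{KM}, and returns to $\Zj$ through an invariant central copy of $\Zj$. This strategy also underlies \cite{MS1} and \cite{Naw}. Szab\'o \cite{Sz2} uses Ocneanu's theorem and equivariant dimension drop algebras to obtain finite Rokhlin dimension with commuting towers, and then applies the absorption theorem of \cite{Sz1} for semi-strongly self-absorbing actions. Gardella \cite{Gar} treats all torsion-free amenable groups by equivariant $KK$-theory. These later results are much more general than ours.

Our proof of Theorem \ref{Thm2} needs only the standard facts (Z1) and (Z2) of Section 2. We first make a central cocycle trivial modulo the ideal $J$ of tracially null central sequences. Two observations then take the place of the machinery above.
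\begin{itemize}
\item If $a,b$ are unitaries in $1+J$, then $a$ is cohomologous to a unitary at distance $\max\{\|a-b\|,\|b-1\|\}$ from $1$ (Lemma \ref{Max}). Errors therefore do not accumulate along a path, and no bound on its length is needed.
\item A cocycle may be multiplied by a very central unitary without harm. Taking this unitary to be a conjugate of the inverse of the cocycle makes the product null-homotopic (Lemma \ref{Comm}), so no determinant has to be computed.
\end{itemize}

The remaining ingredients are known, and we include their proofs. Lemma \ref{Transfer} is due to Farah, Hart, R{\o}rdam and Tikuisis \cite{FHRT}. The averaging in Lemma \ref{Move} is that of \cite[Section 4]{Sat} and \cite[Proposition 4.5]{MS2}, and Lemma \ref{Tracial} is Connes' argument \cite{Con}. Separating a problem into a tracial part and a part in $J$ follows Matui and Sato \cite{MS2}, Schafhauser \cite{Sch} and, for stability, Nawata \cite{Naw}. The two observations also have ancestors: shifting the steps of a homotopy along a direct sum is familiar from stable uniqueness theorems such as \cite{Dad}, and cancelling a unitary against a copy of its inverse occurs in \cite{DW}. We carry out the intertwining in the form used for Polish group actions, cf.\ \cite{KR}, \cite{BM}. Our proof of Theorem \ref{Thm1} is a condensed version of Sato's and no new idea is claimed for it. In contrast to \cite{Sat}, the proof of Theorem \ref{Thm2} does not depend on it.

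Section 2 collects facts on central sequences. Section 3 constructs invariant elements of $J$ from property (SI). Theorem \ref{Thm1} is proved in Section 4, and Theorem \ref{Thm2} in Section 5.

We end this section with notation. Throughout, $A$ is unital and separable with a unique tracial state $\tau$, which is therefore invariant under all automorphisms. We write $U(B)$, $B^1$ and $B_+^1$ for the unitaries, contractions and positive contractions of a $C^*$-algebra $B$. For $x=(x_n)_n\in A^\infty$ put $\|x\|_2=\limsup_n\tau(x_n^*x_n)^{1/2}$, and put $\tau(x)=\lim_n\tau(x_n)$ when this limit exists. The set
\[ J=\{x\in A_\infty;\ \|x\|_2=0\} \]
is a closed ideal of $A_\infty$ invariant under $\Aut(A)$, and $x\equiv y$ means $x-y\in J$. An element $e$ is a {\it unit for} a set $B$ if $ey=y=ye$ for all $y\in B$. Finally, $d_\tau(a)=\lim_n\tau(a^{1/n})$ for positive $a\in A$.

\section{Central sequences of the Jiang-Su algebra}

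We use the following facts from \cite{JS} and \cite{Ror}, respectively.
\begin{description}
\item[(Z1)] $\Zj$ is unital, separable and nuclear, and has a unique tracial state. We have $\Zj\cong\Zj\otimes\Zj\cong\bigotimes_{\N}\Zj$, and every automorphism of $\Zj$ is approximately inner. In particular, the flip of $\Zj\otimes\Zj$ is approximately inner.
\item[(Z2)] The invertible elements are dense in $\Zj$. If $a,b\in\Zj$ are positive and $d_\tau(a)<d_\tau(b)$, then $\inf_{y\in\Zj}\|y^*by-a\|=0$.
\end{description}

We also use the usual {\it diagonal argument}. Consider countably many conditions on an unknown contraction $x\in A^\infty$, each of the form $\|P\|=0$ or $\|P\|_2=0$, where $P$ is a $*$-polynomial in the elements $\alpha^j(x)$ and in fixed elements of $A^\infty$. Suppose that $x^{(m)}$ satisfies the first $m$ conditions up to $1/m$. Then $(x_n^{(m(n))})_n$ satisfies all of them exactly, provided that $m(n)\to\infty$ slowly enough. Membership of $A_\infty$ or $J$ is given by such conditions, and positivity is retained by choosing positive lifts. For example, applying this to an approximate unit shows that
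\begin{equation}\label{unit}
\text{every separable subset of $J$ has a unit in $J_+^1$.}
\end{equation}

A tower $f$ of height $k$ satisfies $\sum_{j<k}\alpha^j(f)\equiv1$, and hence $f^2\equiv f$ and $\tau(f)=1/k$. Any subsequence of $(f_n)_n$ is again a tower. So a tower can always be chosen to commute with a given separable subset of $A^\infty$.

The next lemma allows us to solve equations in $\Zj^\infty$ and make the solutions central afterwards.

\begin{lemma}[\cite{FHRT}]\label{Transfer}
Let $S\subset\Zj_\infty$ and $T\subset\Zj^\infty$ be separable. Then some $w\in U(\Zj^\infty)$ commutes with $S$ and satisfies $wTw^*\subset\Zj_\infty$.
\end{lemma}
\begin{proof}
Let $\psi_m$ embed $\Zj$ as the $m$-th factor of $\bigotimes_\N\Zj\cong\Zj$. If $m_n$ increases fast enough, the range of $\psi=(\psi_{m_n})_n:\Zj\to\Zj^\infty$ commutes with $\Zj\cup S\cup T$. Then $a\otimes b\mapsto a\psi(b)$ is a unital $*$-homomorphism on $\Zj\otimes\Zj$ whose range commutes with $S$. Since the flip is approximately inner, the diagonal argument gives a unitary $w$ commuting with $S$ such that $w\psi(a)w^*=a$ for all $a\in\Zj$. As $T$ commutes with $\psi(\Zj)$, the set $wTw^*$ commutes with $\Zj$.
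\end{proof}

Taking for $T$ a single constant sequence, we see that
\begin{equation}\label{conj}
\text{each $y\in U(\Zj)$ has unitary conjugates $z$ with $\Ad z$ arbitrarily close to $\id$}
\end{equation}
in the point-norm topology.

\section{Property (SI) and invariant elements}

\begin{definition}[\cite{Sat}]\label{SI}
$A$ has {\it property (SI)} if the following holds. Whenever $(e_n)_n$ and $(g_n)_n$ are central sequences in $A_+^1$ with $\tau(e_n)\to0$ and $\liminf_n\tau(g_n^n)>0$, there is $r\in A_\infty$ with $r^*r=(e_n)_n$ and $(g_n)_n\,r=r$.
\end{definition}

We need only the following form of this property, which is easy to check for $\Zj$.

\begin{lemma}\label{Small}
Suppose that $A=\Zj$ or that $A$ has property (SI). Let $e\in J_+^1$, and let $g\in(A_\infty)_+^1$ satisfy $g^2\equiv g$ and $\tau(g)>0$. Then there is $r\in A_\infty$ with $r^*r=e$ and $gr=r$.
\end{lemma}
\begin{proof}
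Choose lifts $e_n,g_n\in A_+^1$, and $\e_n\in(0,1)$ with $\e_n\to0$ and $(\tau(e_n)+\tau(g_n-g_n^2))/\e_n\to0$. Put $e_n'=(e_n-\e_n)_+$ and $h_n=(g_n-1+\e_n)_+$. Since $t\le(t-t^2)/\e_n$ on $[0,1-\e_n]$, we have
\[ d_\tau(e_n')\le\frac{\tau(e_n)}{\e_n}\to0,\qquad d_\tau(h_n)\ge\tau(g_n)-\frac{\tau(g_n-g_n^2)}{\e_n}\to\tau(g)>0. \]
If $A$ has property (SI), apply it to $e_n$ and $\tilde g_n=\min\{1,g_n/(1-\e_n)\}$. These elements represent $e$ and $g$, and $\tau(\tilde g_n^n)\ge d_\tau(h_n)$.

If $A=\Zj$, then for large $n$, (Z2) gives $y_n$ with $\|y_n^*h_ny_n-e_n'\|<\e_n$. The elements $r_n=h_n^{1/2}y_n$ are bounded and $\|(1-g_n)r_n\|\le\e_n\|r_n\|$. So $r=(r_n)_n$ solves both equations in $\Zj^\infty$. Now apply Lemma \ref{Transfer} with $S=\{e,g\}$ and $T=\{r\}$.
\end{proof}

Averaging along a tower yields an invariant element that moves a given separable part of $J$ to an orthogonal position. It is essential that the automorphism may be perturbed by a unitary of $A_\infty$.

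\begin{lemma}\label{Move}
Let $A=\Zj$, let $\alpha\in\Aut(\Zj)$ have the weak Rohlin property, and put $\gamma=\Ad b\circ\alpha\in\Aut(\Zj_\infty)$, where $b\in U(\Zj_\infty)$. For every separable unital $C^*$-subalgebra $D\subset\Zj_\infty$ there is $s\in J^1$ such that
\[ \gamma(s)=s,\qquad sDs=0,\qquad s^*s\text{ is a unit for }D\cap J. \]
\end{lemma}
\begin{proof}
Enlarging $D$, we may assume that $\gamma(D)=D$. By (\ref{unit}), choose a unit $e\in J_+^1$ for $D\cap J$, and then a unit $e'\in J_+^1$ for $\bigcup_{j\in\Z}\gamma^j(e)D$. Take a tower $f$ of height $k$ commuting with $e'$ and with all $\alpha^j(b)$, $j\in\Z$. Then $\gamma^j(f)=\alpha^j(f)$ for $j\ge0$.

Apply Lemma \ref{Small} to $e$ and $g=f(1-e')\equiv f$. Since $g\le f$ and $g\le1-e'$, the resulting $r$ satisfies
\[ r^*r=e,\qquad fr=r,\qquad e'r=0. \]
The second relation gives $\gamma^i(r)^*\gamma^j(r)=0$ for $0\le i<j<k$. The third gives $\gamma^j(e)Dr=0$, and so $\gamma^j(r)Dr=0$, for all $j\in\Z$. By the invariance of $D$, it follows that $\gamma^i(r)D\gamma^j(r)=0$ for all $i,j$. Therefore $s=k^{-1/2}\sum_{j<k}\gamma^j(r)$ satisfies
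\[ \|\gamma(s)-s\|\le2k^{-1/2},\qquad sDs=0,\qquad s^*s=k^{-1}\sum_{j<k}\gamma^j(e). \]
The last element lies in $J_+^1$ and is a unit for $D\cap J$. Let $k\to\infty$ and use the diagonal argument.
\end{proof}

\section{$\Zj$-absorption of the crossed product}

This section is not used in Section 5. By an order zero map we mean a completely positive contraction that preserves orthogonality. We quote two facts on the prime dimension drop algebras $I(k,k+1)$, $k\ge2$, all of which embed unitally in $\Zj$ \cite{JS}.

First, $I(k,k+1)$ is the universal unital $C^*$-algebra generated by an order zero map $\varphi$ on $M_k$ and an element $s$ with
\begin{equation}\label{rel}
s^*s=1-\varphi(1),\qquad\varphi(e_{1,1})s=s.
\end{equation}
This is due to R{\o}rdam and Winter \cite[Proposition 5.1]{RW}; see \cite[Section 2]{Sz2} for this formulation. Second, a unital separable $C^*$-algebra $B$ is $\Zj$-absorbing if for every $k$ there is a unital $*$-homomorphism $I(k,k+1)\to B_\infty$ (\cite[Proposition 2.2]{TW}, \cite[Proposition 2.3]{Win}).

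\begin{proof}[Proof of Theorem \ref{Thm1}]
The $\alpha$-fixed elements of $A_\infty$ lie in $(A\times_\alpha\Z)_\infty$. It therefore suffices to realize (\ref{rel}) by such elements for each $k$.

In $I(N,N+1)\subset\Zj$, the relations give $\tau(1-\varphi(1))=\tau(ss^*)\le\tau(\varphi(e_{1,1}))\le1/N$. Take $N=kn$, restrict $\varphi$ to a unital copy of $M_k$, and place it in the $n$-th copy of $\Zj$ in $A\cong A\otimes\bigotimes_\N\Zj$. As $n$ varies, we obtain an order zero map $\psi:M_k\to A_\infty$ with $\psi(1)\equiv1$.

Let $f$ be a tower of height $m$ commuting with $\psi(M_k)$, and set
\[ \varphi_m(x)=\sum_{j<m}a_j\,\alpha^j(f\psi(x)),\qquad a_j=\min\Big\{1,\frac{j}{\sqrt m},\frac{m-j}{\sqrt m}\Big\}. \]
The summands are mutually orthogonal order zero maps, so $\varphi_m$ has order zero. Since $a_0=a_m=0$, orthogonality also gives $\|\alpha\circ\varphi_m-\varphi_m\|\le m^{-1/2}$. Moreover $1-\varphi_m(1)\equiv\sum_{j<m}(1-a_j)\alpha^j(f)$, so $\|1-\varphi_m(1)\|_2^2\le(2\sqrt m+1)/m$. Order zero maps on $M_k$ lift to $\ell^\infty(\N,A)$, so the diagonal argument applies. It gives an order zero map $\varphi:M_k\to A_\infty$ with $\alpha\circ\varphi=\varphi$ and $\varphi(1)\equiv1$.

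Put $e=1-\varphi(1)$ and $p=\varphi(e_{1,1})$. Then $p^2=p\varphi(1)\equiv p$ and $\tau(p)=1/k$. Let $f$ now be a tower of height $m$ commuting with $p$, and put $g=fp$. We have $g^2\equiv g$ and $\sum_{j<m}\alpha^j(g)\equiv p$, so $\tau(g)=1/(km)$. Lemma \ref{Small} gives $r\in A_\infty$ with $r^*r=e$ and $fr=r=pr$. Then $s=m^{-1/2}\sum_{j<m}\alpha^j(r)$ satisfies (\ref{rel}), and $\|\alpha(s)-s\|\le2m^{-1/2}$. The diagonal argument makes $s$ invariant.
\end{proof}

\section{Stability and outer conjugacy}

In this section $A=\Zj$, and $\alpha\in\Aut(\Zj)$ has the weak Rohlin property. We first prove the following form of stability, in which the correcting factor $z$ replaces the determinant condition of \cite{Sat}.

\begin{theorem}\label{Stab}
For every $u\in U(\Zj_\infty)$ there is $y\in U(\Zj_\infty)$ with the following property. If $z\in U(\Zj_\infty)$ is unitarily equivalent to $y^*$ in $\Zj^\infty$, then $zu=v\alpha(v)^*$ for some $v\in U(\Zj_\infty)$.
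\end{theorem}

Let $G=\{a\in U(\Zj_\infty);\ a\equiv1\}$, and let $G_0$ be the path component of $1$ in $G$ for the norm topology.

\begin{lemma}\label{Tracial}
For every $u\in U(\Zj_\infty)$ there is $v\in U(\Zj_\infty)$ with $v^*u\alpha(v)\in G$.
\end{lemma}
\begin{proof}
Put $u_0=1$ and $u_{j+1}=u\alpha(u_j)$. For a tower $f$ of height $k$, let $x=\sum_{j<k}u_j\alpha^j(f)$. If $f$ commutes with all $\alpha^j(u)$, $j\in\Z$, then $x$ is a contraction and
\[ x^*x=\sum_{j<k}\alpha^j(f)^2\equiv1,\qquad\|u\alpha(x)-x\|_2=\|u_k\alpha^k(f)-f\|_2\le2k^{-1/2}. \]
The diagonal argument gives $x\in\Zj_\infty$ with $x^*x\equiv1$ and $u\alpha(x)\equiv x$. By (Z2), $x$ lifts to a sequence of invertible elements, so $x=v|x|$ with $v\in U(\Zj^\infty)$. By Lemma \ref{Transfer} with $S=\{x\}$ and $T=\{v\}$, we may take $v\in U(\Zj_\infty)$. Then $v\equiv x$, and hence $u\alpha(v)\equiv v$.
\end{proof}

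For $t\in J$ with $t^2=0$, define the rotation
\[ R(t)=\exp\Big(\frac{\pi}{2}(t-t^*)\Big)\in G_0. \]
If $t^*tx=x$, then $t^*x=0$. Thus $(t-t^*)x=tx$ and $(t-t^*)tx=-x$, and summing the exponential series gives $R(t)x=tx$. Applying this to $x$ and $x^*$, we obtain
\begin{equation}\label{rot}
R(t)xR(t)^*=txt^*\quad\text{whenever $t^*t$ is a unit for $x$.}
\end{equation}

\begin{lemma}\label{Max}
For $a,b\in G$ there is $v\in G$ such that
\[ \|va\alpha(v)^*-1\|=\max\{\|a-b\|,\|b-1\|\}. \]
\end{lemma}
\begin{proof}
Take $s$ from Lemma \ref{Move} for $\gamma=\Ad b\circ\alpha$ and $D=C^*(a,b)$, and put $v=R(s)$. Since $\gamma(v)=v$, we have $\alpha(v)^*=b^*v^*b$. The elements $x=ab^*-1$ and $y=b^*-1$ lie in $D\cap J$, so (\ref{rot}) gives
\[ va\alpha(v)^*-1=(vab^*v^*-b^*)b=(sxs^*-y)b. \]
Now $ys=ys^*s^2=0$, and likewise $y^*s=0$. Hence $sxs^*=vxv^*$ and $y$ are orthogonal, and the norm of their difference is $\max\{\|x\|,\|y\|\}$.
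\end{proof}

\begin{proposition}\label{Cob}
Every element of $G_0$ has the form $v\alpha(v)^*$ with $v\in U(\Zj_\infty)$.
\end{proposition}
\begin{proof}
Fix $\e>0$, and let $C$ be the set of $a\in G$ such that $\|va\alpha(v)^*-1\|<\e$ for some $v\in G$. Let $b\in C$, with witness $v$, and let $a\in G$ satisfy $\|a-b\|<\e$. Lemma \ref{Max}, applied to $va\alpha(v)^*$ and $vb\alpha(v)^*$, shows that $a\in C$. Since $1\in C$, walking along a path in steps smaller than $\e$ gives $G_0\subset C$. As $\e$ is arbitrary, for each $a\in G_0$ the diagonal argument gives $v\in U(\Zj_\infty)$ with $va\alpha(v)^*=1$. Replace $v$ by $v^*$.
\end{proof}

\begin{lemma}\label{Comm}
If $y\in G$ and $w\in U(\Zj_\infty)$, then $wy^*w^*y\in G_0$.
\end{lemma}
\begin{proof}
Take $s$ from Lemma \ref{Move} for $b=1$ and $D=C^*(y,w)$. Then $s^2=(sw)^2=0$, and both $s^*s$ and $w^*s^*sw$ are units for $D\cap J$. By (\ref{rot}),
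\[ R(sw)y^*R(sw)^*=1+sw(y^*-1)w^*s^*=R(s)wy^*w^*R(s)^*. \]
Thus $wy^*w^*y=hy^*h^*y$ with $h=R(s)^*R(sw)\in G_0$. Moving $h$ to $1$ gives the required path in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stab}]
By Lemma \ref{Tracial}, choose $v_0\in U(\Zj_\infty)$ with $y=v_0^*u\alpha(v_0)\in G$. If $z$ is as in the statement, then $v_0^*zv_0=wy^*w^*$ for some $w\in U(\Zj^\infty)$. By Lemma \ref{Transfer} with $S=\{y,v_0^*zv_0\}$ and $T=\{w\}$, we may take $w\in U(\Zj_\infty)$. Lemma \ref{Comm} and Proposition \ref{Cob} then give $v_1\in U(\Zj_\infty)$ with
\[ v_0^*zu\alpha(v_0)=wy^*w^*y=v_1\alpha(v_1)^*. \]
Put $v=v_0v_1$.
\end{proof}

We turn to outer conjugacy. Give $U(\Zj)$ the norm topology and $\Aut(\Zj)$ the point-norm topology, so that both are Polish groups. The semidirect product $\Gamma=U(\Zj)\rtimes\Aut(\Zj)$ is then a Polish group. It acts continuously on $\Aut(\Zj)$ by
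\[ (w,\delta)\cdot\beta=\Ad w\circ\delta\circ\beta\circ\delta^{-1}, \]
and its orbits are the outer conjugacy classes. By (Z1), the set $\{\Ad w\circ\beta;\ w\in U(\Zj)\}$ is dense for every $\beta$. In particular, every orbit is dense.

\begin{proposition}\label{Local}
For every neighbourhood $V$ of the identity in $\Gamma$, the set $\overline{V\cdot\alpha}$ is a neighbourhood of $\alpha$.
\end{proposition}
\begin{proof}
Suppose not, and let $(O_n)_n$ be a decreasing basis of open neighbourhoods of $\alpha$. Each set $O_n'=O_n\setminus\overline{V\cdot\alpha}$ is open and non-empty, so it contains $\Ad u_n\circ\alpha$ for some $u_n\in U(\Zj)$. Since $\Ad u_n\to\id$, the unitary $u=(u_n)_n$ lies in $\Zj_\infty$. Take $y$ from Theorem \ref{Stab}, and lift it to unitaries $y_n$.

By (\ref{conj}), there is a unitary conjugate $z_n$ of $y_n^*$ such that $\Ad(z_nu_n)\circ\alpha$ still lies in the open set $O_n'$. Then $\Ad(z_nu_n)\to\id$, so $z=(z_n)_n$ lies in $\Zj_\infty$. Theorem \ref{Stab} gives a central sequence of unitaries $v_n$ such that $w_n=z_nu_n\alpha(v_n)v_n^*\to1$. Hence $(w_n,\Ad v_n)\in V$ for large $n$. But
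\[ (w_n,\Ad v_n)\cdot\alpha=\Ad(z_nu_n)\circ\alpha\in O_n', \]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Fix a complete compatible metric on $\Gamma$, and write $B_n(g)$ for the open ball with centre $g$ and radius $2^{-n}$. Proposition \ref{Local}, applied to $V=g^{-1}B_n(g)$, shows that $\overline{B_n(g)\cdot\alpha}$ is a neighbourhood of $g\cdot\alpha$ for all $g$ and $n$. The same holds for $\beta$. We construct $g_n,h_n\in\Gamma$ with
\[ g_n\cdot\alpha\in\overline{B_n(h_n)\cdot\beta},\qquad g_{n+1}\in B_n(g_n),\qquad h_{n+1}\in B_n(h_n). \]
Put $h_0=1$. A suitable $g_0$ exists because the orbit of $\alpha$ is dense.

Suppose that $g_n$ and $h_n$ are given. The neighbourhood $\overline{B_n(g_n)\cdot\alpha}$ of $g_n\cdot\alpha$ meets $B_n(h_n)\cdot\beta$, so it contains $h_{n+1}\cdot\beta$ for some $h_{n+1}\in B_n(h_n)$. In turn, the neighbourhood $\overline{B_{n+1}(h_{n+1})\cdot\beta}$ of $h_{n+1}\cdot\beta$ meets $B_n(g_n)\cdot\alpha$, so it contains $g_{n+1}\cdot\alpha$ for some $g_{n+1}\in B_n(g_n)$. This completes the induction.

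Both sequences are Cauchy; let $g$ and $h$ be their limits. The balls $B_n(h_n)$ shrink to $h$, so continuity of the action gives $g\cdot\alpha=\lim_ng_n\cdot\alpha=h\cdot\beta$. Writing $g^{-1}h=(u,\delta)$, we conclude that $\alpha=\Ad u\circ\delta\circ\beta\circ\delta^{-1}$.
\end{proof}

\end{document}
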